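\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\St}{\mathcal{S}}

\title{Strategy-proof selection from the consistent exclusion core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Z} shows that, under unrestricted co-ownership, no strategy-proof mechanism selects from a consistent, individually rational, and Pareto efficient solution, and asks which ownership structures escape this conflict. We answer the question completely for group strategy-proofness. A selection exists if and only if the non-owners of each object can be ordered so that every owner set meets them in an initial segment plus at most one agent. Top trading cycles with suitable fixed priorities then selects from the consistent exclusion core. The same condition is necessary for individual strategy-proofness when ownership is hierarchical or dispersed. This determines the largest domain, closed under the entry of private owners, that admits a strategy-proof selection. The two incentive requirements differ in general: with four agents a strategy-proof selection always exists, whereas a group strategy-proof one need not.
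\end{abstract}

\section{Introduction}

A core concept says which allocations respect the agents' property rights. To use it, a planner must learn the agents' preferences, and so needs a mechanism that reaches the core and gives no reason to misreport. In the housing market of \citet{SS}, top trading cycles (TTC) does both. Matters are less clear when objects are held jointly, as homes are by couples and offices by departments. For such economies \citet{BK} (BK hereafter) propose the \emph{exclusion core}. \citet{Z} identifies its largest refinement that is coherent across populations, the \emph{consistent exclusion core}.

Zhang also proves two results on incentives. If every ownership structure is allowed, no strategy-proof mechanism selects from the consistent exclusion core, or from any other solution that is consistent, individually rational, and Pareto efficient. If ownership is \emph{simple}, meaning that each object is private or public, a group strategy-proof selection exists. The impossibility rests on a single five-agent structure, and the possibility allows no object to be shared by a proper subgroup. Zhang leaves open where, between these two, (group) strategy-proof selection breaks down.

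We show that the answer depends on who can inherit an object after its owners have left. Call an agent a \emph{hub} of a group if she has a share in every object that two or more members of the group share. An ownership structure is \emph{orderly} if, for every object, every group of its non-owners has a hub. Theorem~\ref{thm:gsp} states that a group strategy-proof selection exists exactly on the orderly structures. On these, TTC reaches the consistent exclusion core provided that it passes each abandoned object to a hub. On every other structure, no group strategy-proof mechanism selects from any consistent, individually rational, and Pareto efficient solution. Orderliness can be tested in polynomial time. It fails only when the non-owners of some object contain two disjoint pairs of co-owners, as in Zhang's example, or a triangle of co-owners.

For individual strategy-proofness, the effect of a triangle depends on the rest of the economy. We find a second impossibility, which combines a triangle with four private owners and involves no disjoint pairs. It follows that orderliness is also necessary for strategy-proofness whenever ownership is \emph{dispersed}, a condition met if four agents have private objects and share nothing but public ones. Orderliness is likewise necessary when owner sets form a hierarchy (Theorem~\ref{thm:sp}). Among domains closed under the entry of private owners, we obtain a unique largest one that admits a strategy-proof selection (Corollary~\ref{cor:max}). It strictly contains simple ownership.

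Theorem~\ref{thm:sp} does not extend to all structures. If the only groups of non-owners without a hub are triples, a modification of TTC is strategy-proof and selects from the consistent exclusion core (Theorem~\ref{thm:small}). This covers every economy with at most four agents, so Zhang's five agents are the fewest possible. Our classification is thus complete for group strategy-proofness. For individual strategy-proofness, some structures that contain a triangle and are not dispersed remain unclassified.

Section~\ref{sec:prelim} sets out the model, and Section~\ref{sec:nested} defines the conditions on ownership. Section~\ref{sec:gsp} treats group strategy-proofness and Section~\ref{sec:sp} strategy-proofness. Section~\ref{sec:compare} compares the two, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\subsection*{Related literature}

The closest work is \citet{Z}, from which we take the model, the consistency axiom, and the question. The two-pairs obstruction and its proof come from Theorem~2 of that paper, which credits a version of the example to Zhibin Tan and Ertan Zhuang. We reproduce the argument as Lemma~\ref{lem:pair}. Our results extend that theorem and the incentive part of Zhang's Proposition~4.

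TTC with object-specific priorities is a hierarchical exchange rule of \citet{P}. If owners are ranked first, its outcomes lie in the exclusion core; see BK and \citet{KCT}. We determine which rankings of the \emph{non-owners} place them in the consistent exclusion core. \citet{KCT} prove a maximal-domain result of another kind: simple ownership is the largest domain on which their serial TTC algorithms generate the whole exclusion core. \citet{IP} obtain group strategy-proof mechanisms when agents are partitioned into groups, each owning as many objects as it has members, and there is no outside option. \citet{Z} notes that these mechanisms select from the consistent exclusion core. Corollary~\ref{cor:partition} settles partitioned ownership when agents do have an outside option.

Our question parallels that of which priority structures reconcile stability with efficiency and incentives \citep{E,EW}. The conditions differ because owners may trade their rights, which stability does not allow. In the mechanism behind Theorem~\ref{thm:small}, an agent who cannot obtain an object influences who does. This device resembles the brokers of \citet{PU} and the jurors of \citet{NP}.

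\section{Preliminaries}\label{sec:prelim}

\subsection{The co-ownership model}

An \emph{ownership structure} $\St=(I,O,\{C_o\}_{o\in O})$ consists of a finite nonempty set of agents, a finite set of objects, and a nonempty set $C_o\subseteq I$ of \emph{owners} for each object. Object $o$ is \emph{private} if $|C_o|=1$, \emph{co-owned} if $|C_o|\ge2$, and \emph{public} if $C_o=I$. For $C\subseteq I$, let $\omega(C)=\{o\in O:C_o\subseteq C\}$. There is also a null object $o^*$ in unlimited supply, with $C_{o^*}=\emptyset$. An \emph{economy} $\Gamma=(\St,\succ_I)$ adds a strict preference $\succ_i$ over $O\cup\{o^*\}$ for each agent. We describe a preference by listing the acceptable objects in order. Thus $(a,b)$ ranks $a$ first, $b$ second, and $o^*$ third, with the other objects below in a fixed order. An agent who ranks $o^*$ first is \emph{idle}.

An \emph{allocation} $\mu:I\to O\cup\{o^*\}$ gives each object of $O$ to at most one agent. It is \emph{Pareto efficient} if no allocation makes some agent better off and none worse off. It is \emph{individually rational} if each agent weakly prefers her assignment to $o^*$ and to each of her private objects. A \emph{solution} associates a set of allocations with every economy. It is Pareto efficient, or individually rational, if all the allocations it chooses are.

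A \emph{mechanism on $\St$} maps every profile of strict preferences to an allocation. It \emph{selects from} a solution $f$ if its outcome at each $\succ_I$ lies in $f(\St,\succ_I)$. It is \emph{strategy-proof} if no agent ever gains by misreporting. It is \emph{group strategy-proof} if no coalition can misreport so that all its members weakly gain and one strictly gains. A group strategy-proof mechanism is \emph{nonbossy}: a change of report that leaves the agent's own assignment unchanged leaves the allocation unchanged. Otherwise she and an affected agent could manipulate at one of the two profiles.

\subsection{The consistency principle}

A set $J\subseteq I$, possibly empty, is \emph{self-feasible} under $\mu$ if $C_{\mu(j)}\subseteq J$ for all $j\in J$. For a self-feasible $J\subsetneq I$, the \emph{reduced economy} $\Gamma(\mu,I\setminus J)$ has agents $I\setminus J$, objects $O\setminus\mu(J)$, and the restricted preferences. The owners of a remaining object $o$ are $C_o\setminus J$ if this set is nonempty, and $I\setminus J$ otherwise. A solution $f$ is \emph{consistent} if, whenever $\mu\in f(\Gamma)$ and $J\subsetneq I$ is self-feasible under $\mu$, the restriction $\mu_{I\setminus J}$ lies in $f(\Gamma(\mu,I\setminus J))$. We call a solution \emph{admissible} if it is consistent, individually rational, and Pareto efficient.

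\subsection{Core concepts and top trading cycles}

Given an allocation $\mu$ and a nonempty coalition $C$, let $C^0=C$ and $C^k=C^{k-1}\cup\{i:\mu(i)\in\omega(C^{k-1})\}$ for $k\ge1$. The coalition \emph{controls} the objects in $\omega(\bigcup_kC^k)$. It \emph{exclusion blocks} $\mu$ via an allocation $\sigma$ if all its members are strictly better off under $\sigma$ and it controls $\mu(j)$ for every agent $j$ who is worse off. The \emph{exclusion core} is the set of allocations that no coalition exclusion blocks.

We use the following description of the \emph{consistent exclusion core} \citep[Lemma~1 and Theorem~1]{Z}. It consists of the allocations $\mu$ such that $\mu_{I\setminus J}$ lies in the exclusion core of $\Gamma(\mu,I\setminus J)$ for every self-feasible $J\subsetneq I$, including $J=\emptyset$. It is an admissible solution.

Fix a strict priority order $\rhd_o$ on $I$ for each object. In TTC, each remaining agent points to her favorite among the remaining objects and $o^*$, and each remaining object points to its highest-priority remaining agent. An agent pointing to $o^*$ counts as a cycle. One cycle is removed at a time, and its agents receive what they point to. A \emph{run} is a complete sequence of such removals. Cycles are disjoint and persist until removed, so all runs at a given profile remove the same cycles. The resulting mechanism is group strategy-proof (\citealp{P}; for the version with a null object, see \citealp[Appendix~A.6]{Z}).

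\section{Orderly ownership}\label{sec:nested}

\subsection{Definition}

Owner sets are nested if they are all initial segments of one order of the agents. We allow each of them one exception.

\begin{definition}
A linear order of $N\subseteq I$ is a \emph{nesting order} if, for every $o\in O$, the set $C_o\cap N$ consists of an initial segment of the order, possibly empty, and at most one further agent. An ownership structure is \textbf{nearly nested} if $I$ has a nesting order. It is \textbf{orderly} if $I\setminus C_o$ has a nesting order for every $o\in O$.
\end{definition}

A nesting order remains one on every subset, so nearly nested structures are orderly.

\begin{example}
Simple ownership is nearly nested. So is any structure in which the owner sets of the co-owned objects form a chain, whatever the private objects are. So is a structure in which a landlord shares each co-owned object with one tenant. If the population is split into two departments of at least two agents, each owning some objects and every object belonging to one of them, the structure is orderly but not nearly nested.
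\end{example}

\subsection{Characterization}

A \emph{hub} of a set $T\subseteq I$ is a member of $T$ who owns every object that has at least two owners in $T$. She is then a hub of each subset of $T$ that contains her. If $|T|\le2$, every member is a hub. Two small configurations have no hub:
\begin{itemize}
\item A set $T$ of four agents forms \emph{two pairs} if there are objects $b$ and $c$ such that $C_b\cap T$ and $C_c\cap T$ are disjoint sets of size two.
\item A set $T$ of three agents is a \emph{triangle} if, for each pair $\{i,j\}\subset T$, there is an object $b_{ij}$ with $C_{b_{ij}}\cap T=\{i,j\}$. Equivalently, $T$ is a triple with no hub.
\end{itemize}
In both cases the objects may have further owners outside $T$.

\begin{lemma}\label{lem:hub}
Let $N\subseteq I$.
\begin{enumerate}
\item[(a)] An order of $N$ is a nesting order if and only if the first member of each nonempty $T\subseteq N$ is a hub of $T$.
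\item[(b)] The following are equivalent: $N$ has a nesting order; every nonempty subset of $N$ has a hub; $N$ contains neither two pairs nor a triangle.
\end{enumerate}
\end{lemma}

Call a nonempty set of agents an \emph{outside group} if it is disjoint from $C_o$ for some $o\in O$. By Lemma~\ref{lem:hub}, a structure is orderly exactly when every outside group has a hub. To test this, delete hubs from each $I\setminus C_o$ one at a time. In polynomial time, the process yields either a nesting order or an outside group with no hub.

\section{Group strategy-proof selection}\label{sec:gsp}

To reach the exclusion core, TTC need only rank the owners of each object first. To reach the consistent exclusion core, it must also rank the other agents correctly.

\begin{example}[The heir matters]\label{ex:heir}
Consider the following economy.
\[
\begin{array}{rcc}
 & a & y\\ \hline
C_o: & 0 & 2,3\\ \hline
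\mu: & 2 & 1\\
\sigma: & 2 & 3
\end{array}
\qquad\qquad
\begin{array}{cccc}
\succ_0&\succ_1&\succ_2&\succ_3\\ \hline
o^*& y & a & a\\
 & a & y & y\\
 & o^*&o^*&o^*
\end{array}
\]
Let $y$ point to agent $2$. If $a$ passes to agent $1$ when agent $0$ leaves, then $1$ trades it for $y$, and TTC yields $\mu$. The group $\{0,2\}$ is self-feasible under $\mu$. Its departure makes $3$ the private owner of $y$, yet she receives nothing. If $a$ passes instead to agent $2$, a hub of $\{1,2,3\}$, TTC yields $\sigma$ and the difficulty disappears.
\end{example}

Say that priorities are \emph{adapted} if each $\rhd_o$ ranks $C_o$ above $I\setminus C_o$ and restricts to a nesting order of $I\setminus C_o$. The owners may be ranked among themselves in any way.

\begin{proposition}\label{prop:ttc}
TTC selects from the consistent exclusion core if and only if its priorities are adapted.
\end{proposition}

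Adapted priorities exist exactly on the orderly structures. Our main result shows that no other group strategy-proof mechanism does better, even if it may select from a different admissible solution.

\begin{theorem}\label{thm:gsp}
For every ownership structure $\St$, the following are equivalent.
\begin{enumerate}
\item $\St$ is orderly.
\item Some group strategy-proof mechanism on $\St$ selects from the consistent exclusion core.
\item Some group strategy-proof mechanism on $\St$ selects from a consistent, individually rational, and Pareto efficient solution.
\end{enumerate}
\end{theorem}

The argument for necessity starts from an observation of \citet{Z}. If two co-owners rank an abandoned object $a$ first and their shared object second, one of them must receive $a$. Two disjoint pairs cannot both be served in this way. In a triangle the pairs overlap, so a further argument is needed. We show that group strategy-proofness fixes, for each pair, which member receives $a$. Some agent then wins in one of her pairs and loses in the other, and she can manipulate by changing her second choice.

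\section{Strategy-proof selection}\label{sec:sp}

\subsection{A second impossibility result}

The triangle argument above uses nonbossiness. We can dispense with it when the economy also contains enough private owners.

\begin{proposition}\label{prop:proxy}
Suppose that $\St$ has a set $S=\{1,2,3,u_1,u_2,u_3\}$ of six agents and seven objects $a,p_1,p_2,p_3,b_{12},b_{13},b_{23}$ such that
\[
C_a\cap S=\emptyset,\qquad C_{p_i}\cap S=\{u_i\},\qquad C_{b_{ij}}\cap S=\{i,j\}.
\]
Then no strategy-proof mechanism on $\St$ selects from an admissible solution.
\end{proposition}

The smallest such structure has three agents who co-own objects pairwise and four agents with one private object each. No four of its agents form two pairs, so the configuration in Zhang's proof is not the only obstacle to strategy-proofness.

Call a structure \emph{dispersed} if, for any three objects that are neither private nor public, there are four agents who own none of the three and each have a private object. This holds if four agents have private objects and co-own only public ones. It also holds if each nonpublic object has at most $m$ owners and at least $3m+4$ agents have private objects. Call a structure \emph{hierarchical} if any two owner sets are disjoint or ordered by inclusion. A hierarchical structure contains no triangle.

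\begin{theorem}\label{thm:sp}
Let $\St$ be dispersed or contain no triangle. Then the following are equivalent.
\begin{enumerate}
\item $\St$ is orderly.
\item Some strategy-proof mechanism on $\St$ selects from the consistent exclusion core.
\item Some strategy-proof mechanism on $\St$ selects from a consistent, individually rational, and Pareto efficient solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:partition}
Suppose that any two owner sets are equal or disjoint. The consistent exclusion core admits a strategy-proof selection if and only if there are at most two distinct owner sets, or at most one of them has more than one member.
\end{corollary}

\subsection{The maximal domain}

A \emph{domain} is a class of ownership structures. An \emph{entry} adds to a structure a new agent and a new object that she privately owns. Public objects remain public, and the other owner sets do not change. A domain is \emph{closed under entry} if entries never lead out of it. Simple ownership is such a domain, and so is the class of all structures.

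\begin{corollary}\label{cor:max}
The nearly nested structures form a domain closed under entry, on which the consistent exclusion core admits a group strategy-proof selection. If a domain is closed under entry and some admissible solution admits a strategy-proof selection on each of its structures, then all its structures are nearly nested.
\end{corollary}

On this domain one order of the agents suffices. Take a nesting order of $I$, and let each object follow it after moving its owners to the top.

\section{Comparison of the two incentive requirements}\label{sec:compare}

One might expect Theorem~\ref{thm:sp} to hold for all structures. It does not, because a strategy-proof mechanism can cope with outside groups of size three that have no hub.

\begin{theorem}\label{thm:small}
If every outside group with at least four members has a hub, then some strategy-proof mechanism on $\St$ selects from the consistent exclusion core. In particular, such a mechanism exists whenever $|I|\le4$.
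\end{theorem}

The mechanism runs TTC but may intervene when three agents remain. Suppose that, as in Example~\ref{ex:heir}, agent $1$ has inherited $a$ and is about to consume it or trade it for $y$. If agent $2$ wants $a$, and $y$ is agent $3$'s best choice apart from $a$, the mechanism gives $a$ to $2$ and $y$ to $3$, and lets $1$ choose last.

For example, take three agents who co-own objects pairwise, and add agents with one private object each. With no added agent, a group strategy-proof selection exists. With one, a strategy-proof selection exists but no group strategy-proof one does. With four, neither exists. In general, the smallest population in which selection can fail is four for group strategy-proofness, since all smaller structures are orderly, and five for strategy-proofness.

\section{Conclusion}\label{sec:conclusion}

Consistency, individual rationality, and efficiency can be reconciled with group strategy-proofness exactly when every group that may be left with an abandoned object contains a hub to inherit it. In that case TTC with fixed priorities suffices. The same boundary applies to individual strategy-proofness under hierarchical or dispersed ownership, and on every domain closed under entry.

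We have not classified every structure for individual strategy-proofness. The remaining cases have an outside group of four or more agents with no hub, but contain neither an outside group forming two pairs nor the configuration of Proposition~\ref{prop:proxy}. The example of Section~\ref{sec:compare} with two or three added agents is the simplest of them.

\appendix
\section{Appendix: Proofs}

\subsection{Proofs of results in Section \ref{sec:nested}}

\begin{proof}[Proof of Lemma \ref{lem:hub}]
(a) Take a nesting order, and let $o$ have two owners in $T$. One of them lies in the initial segment contained in $C_o$. Hence so does the first member of $T$, who is therefore a hub. Conversely, suppose that first members are hubs. Fix $o$, and let $i$ be the first agent of $N$ outside $C_o$, if there is one. She is a hub of the set consisting of herself and all later agents, so at most one later agent owns $o$.

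(b) The first statement implies the second by (a). Given the second, list a hub of $N$, then a hub of the remaining agents, and so on. By (a), this is a nesting order. The second statement implies the third because neither configuration has a hub.

Finally, let a nonempty $T\subseteq N$ have no hub, and suppose that it does not contain two pairs. We find a triangle. Let $\mathcal F$ be the family of sets $C_o\cap T$ of size at least two. Each member of $T$ is missed by some set in $\mathcal F$, and
\begin{equation}\label{eq:pairs}
|A\setminus B|\le1\quad\text{or}\quad|B\setminus A|\le1\qquad\text{for all }A,B\in\mathcal F.
\end{equation}
Take a smallest $E\in\mathcal F$, distinct $v,w\in E$, and $F,G\in\mathcal F$ with $v\notin F$ and $w\notin G$. Since $|F\setminus E|\ge|E\setminus F|\ge1$, condition \eqref{eq:pairs} gives $E\setminus F=\{v\}$. Likewise $E\setminus G=\{w\}$. Choose $f\in F\setminus E$ and $g\in G\setminus E$. If $f\notin G$ and $g\notin F$, then $\{w,f\}\subseteq F\setminus G$ and $\{v,g\}\subseteq G\setminus F$, contrary to \eqref{eq:pairs}. So some $x\notin E$ lies in $F\cap G$. The sets $E,F,G$ meet $\{v,w,x\}$ in $\{v,w\}$, $\{w,x\}$, and $\{v,x\}$, so this triple is a triangle.
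\end{proof}

\subsection{Proofs of results in Section \ref{sec:gsp}}

We begin with a sufficient condition for membership in the consistent exclusion core.

\begin{lemma}\label{lem:test}
Let $\mu$ be an allocation and $(B_1,\dots,B_m)$ an ordered partition of $I$. Suppose that, for every $t$:
\begin{enumerate}
\item[(i)] each $i\in B_t$ receives her favorite element of $\bigl(O\setminus\mu(B_1\cup\dots\cup B_{t-1})\bigr)\cup\{o^*\}$;
\item[(ii)] for every self-feasible $J$ and every $i\in B_t\setminus J$, if $\mu(i)$ has an owner in $B_{t+1}\cup\dots\cup B_m$, then it has an owner in $B_t\setminus J$.
\end{enumerate}
Then $\mu$ belongs to the consistent exclusion core.
\end{lemma}

\begin{proof}
Let $J\subsetneq I$ be self-feasible, and suppose that $C$ exclusion blocks $\mu_{I\setminus J}$ via $\sigma$ in the reduced economy. Let $B_t$ be the first part containing an agent $g\notin J$ who is strictly better off under $\sigma$. Put $U=(B_1\cup\dots\cup B_{t-1})\setminus J$. Then $U\cap C=\emptyset$.

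We claim that, for each $i\in U$ with $\mu(i)\ne o^*$, the object $\mu(i)$ has an owner in $U$ in the reduced economy. If all its original owners lie in $J$, it has become public and $i$ owns it. Otherwise it has an original owner outside $J$. Either that owner lies in $U$, or she lies in a later part than $i$, in which case (ii) supplies an owner in $U$.

By induction, the claim gives $C^k\cap U=\emptyset$ for all $k$. Using the claim again, $C$ controls no object held by a member of $U$. So no member of $U$ is worse off under $\sigma$. None is better off either, so all keep their assignments. By (i), $\sigma(g)$ is an object of $O$ that $\mu$ assigns to $B_1\cup\dots\cup B_{t-1}$. But each such object has left with $J$ or is kept by a member of $U$, a contradiction.
\end{proof}

The cycles of a run of TTC, in the order of their removal, satisfy (i). The next lemma deals with (ii).

\begin{lemma}\label{lem:cycle}
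Let each object rank its owners first. Suppose that TTC removes a cycle with agent set $B$ when the set of remaining agents is $T$, and that each object in the cycle points to one of its owners or to a hub of $T$. Let $\mu$ be any allocation that gives the members of $B$ what they point to. If $J$ is self-feasible, $i\in B\setminus J$, and $\mu(i)$ has an owner in $T\setminus B$, then $\mu(i)$ has an owner in $B\setminus J$.
\end{lemma}

\begin{proof}
Let $c=\mu(i)$. Since $c$ has a remaining owner, it points to an owner $j\in B$. Thus $c$ has two owners in $T$, and every hub of $T$ owns $c$.

Suppose that $C_c\cap B\subseteq J$, so that $j\in J$. Take any $k\in B\cap J$, and let $k'\in B$ be the agent to whom $\mu(k)$ points. If $k'$ owns $\mu(k)$, then $k'\in J$ by self-feasibility. Otherwise $k'$ is a hub, so $k'\in C_c\cap B\subseteq J$. Following the cycle from $j$ gives $B\subseteq J$, which contradicts $i\notin J$.
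\end{proof}

The next two lemmas restate the ingredients of Theorem~2 of \citet{Z}. We use throughout that a Pareto efficient allocation gives no agent an unacceptable object.

\begin{lemma}\label{lem:claim}
Let an admissible solution choose $\mu$ at a profile where all agents outside $S\subseteq I$ are idle. Let $J\subseteq S$ satisfy $C_{\mu(j)}\cap S\subseteq J$ for all $j\in J$. If $C_y\cap(S\setminus J)=\{k\}$, then $\mu(k)\succsim_k y$.
\end{lemma}

\begin{proof}
Idle agents receive $o^*$, so $J\cup(I\setminus S)$ is self-feasible. It omits the owner $k$ of $y$, so none of its members holds $y$. After it departs, $k$ owns $y$ privately. Consistency and individual rationality give the conclusion.
\end{proof}

\begin{lemma}\label{lem:pair}
Let a strategy-proof mechanism select from an admissible solution. Suppose that $C_a\cap S=\emptyset$ and $C_y\cap S=\{j,k\}$, where $a,y\in O$ and $j\ne k$. If all agents outside $S$ are idle and both $j$ and $k$ report $(a,y)$, then one of the two receives $a$ and the other receives $y$.
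\end{lemma}

\begin{proof}
Suppose that neither receives $y$. Then one of them, say $k$, receives $o^*$, and $j$ receives $a$ or $o^*$. This contradicts Lemma~\ref{lem:claim} with $J=\{j\}$. So one of them receives $y$, whatever the other members of $S$ report.

By efficiency, $a$ is assigned. Suppose that it goes to a third agent $r\in S$. If $r$ reports $(y,a)$, strategy-proofness gives her $y$ or $a$, and hence $a$. She and the holder of $y$ would then both gain by swapping, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ttc}]
Let the priorities be adapted, and let $T$ be the set of remaining agents at some point of a run. An object with an owner in $T$ points to an owner. Any other object points to the first member of $T$ in a nesting order, who is a hub of $T$ by Lemma~\ref{lem:hub}(a). Lemmas~\ref{lem:cycle} and~\ref{lem:test} place the outcome in the consistent exclusion core.

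Conversely, let TTC select from the consistent exclusion core. Suppose that a non-owner $r$ of $o$ outranks an owner $k$ in $\rhd_o$. If both report $(o)$ and the others are idle, $r$ receives $o$. This contradicts Lemma~\ref{lem:claim} with $S=\{r,k\}$ and $J=\emptyset$.

Next suppose that $\rhd_a$ is not a nesting order of $I\setminus C_a$. By Lemma~\ref{lem:hub}(a), there are non-owners $r,j,k$ of $a$, with $r$ ranked highest, and an object $y$ with $C_y\cap\{r,j,k\}=\{j,k\}$. If $r$ reports $(a)$, $j$ and $k$ report $(a,y)$, and the others are idle, then $r$ receives $a$. This contradicts Lemma~\ref{lem:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gsp}]
Statement 1 implies statement 2 by Proposition~\ref{prop:ttc}. Statement 2 implies statement 3 because the consistent exclusion core is admissible.

Suppose that statement 3 holds but $\St$ is not orderly. By Lemma~\ref{lem:hub}, there are an object $a$ and a set $S\subseteq I\setminus C_a$ that forms two pairs or is a triangle. Keep all agents outside $S$ idle. If $S$ forms two pairs, let each member report $a$ followed by her pair's object. Lemma~\ref{lem:pair} gives $a$ to a member of each pair, which is impossible. This case uses only strategy-proofness. Now let $S$ be a triangle.

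\medskip\noindent\textbf{Each pair has a fixed winner.} Write $S=\{i,j,k\}$ and $z=b_{ij}$. When $i$ and $j$ report $(a,z)$, they receive $a$ and $z$ by Lemma~\ref{lem:pair}. We claim that the recipient of $a$ does not depend on $k$'s report.

Suppose instead that $i$ receives $a$ when $k$ reports $P$, and $j$ receives $a$ when $k$ reports $Q$. Move $a$ and $z$ to the first two places of $P$, keeping the order of everything else. Under both versions of $P$, agent $k$ receives something outside $\{a,z\}$, where the two versions agree. By strategy-proofness her assignment is unchanged, and by nonbossiness so is the allocation. The same applies to $Q$. We may therefore assume that $P$ and $Q$ both begin with $a,z$.

Now change $j$'s report to $(a)$. Under $Q$, agent $j$ still receives $a$ by strategy-proofness, and $i$ receives $z$ by Lemma~\ref{lem:claim} with $J=\{j\}$. So $k$ receives neither $a$ nor $z$. By strategy-proofness, she receives neither under $P$. Under $P$, agent $j$ did not receive $a$ when she reported $(a,z)$, so by strategy-proofness she now receives $o^*$. Hence at least one of $a$ and $z$ is unassigned under $P$, although $k$ prefers it to her assignment. This contradicts efficiency and proves the claim.

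\medskip\noindent\textbf{A manipulation.} Each of the three pairs has one winner, so the three agents' numbers of wins cannot all be even. Hence some agent $i$ wins in one of her pairs, $\{i,j\}$, and loses in the other, $\{i,k\}$. Let $j$ report $(a,b_{ij})$ and $k$ report $(a,b_{ik})$. Agent $i$ does not receive $a$ if she reports $(a,b_{ik})$, but she does if she reports $(a,b_{ij})$. This contradicts strategy-proofness.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:sp}}

\begin{proof}[Proof of Proposition \ref{prop:proxy}]
Suppose that such a mechanism exists, and keep all agents outside $S$ idle. At the profile $P^0$, each $i\in\{1,2,3\}$ reports $(p_i)$ and each $u_i$ reports $(a,p_i)$. By efficiency, some $u_i$ receives $a$. After relabeling, let it be $u_1$, and put $y=b_{23}$.

Consider the following profiles, in which everyone other than $u_1$ and $u_2$ reports as in $P^0$.
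\[
\begin{array}{c|cccccc}
 & P^1 & P^2 & P^3 & P^4 & P^5 & P^6\\ \hline
u_1 & (p_2,a) & (p_2,y) & (p_2,y) & (y,p_2) & (y) & (y)\\
u_2 & (a,p_2) & (a,p_2) & (a,y,p_2) & (a,y,p_2) & (a,y,p_2) & (a,p_2)
\end{array}
\]
We need two facts.

\medskip\noindent\textbf{(F1)} \emph{At each of these profiles, $u_2$ receives something at least as good as $p_2$.} This is Lemma~\ref{lem:claim} with $J=\emptyset$.

\medskip\noindent\textbf{(F2)} \emph{At $P^4$ and $P^5$, agent $2$ receives $p_2$.} To see this, change her report to $(p_2,y)$. Agents $3$ and $u_3$ receive elements of $\{a,p_3,o^*\}$, so Lemma~\ref{lem:claim} applies with $J=\{3,u_3\}$. Hence agent $2$ receives $p_2$ or $y$. If she receives $y$, then $p_2$ is unassigned or is held by $u_1$ or $u_2$, each of whom prefers $y$ to $p_2$. Either case violates efficiency. So she receives $p_2$, and by strategy-proofness she also does when she reports $(p_2)$.

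\medskip We now follow the profiles in order, applying strategy-proofness at each change of report.
\begin{enumerate}
\item At $P^1$, agent $u_1$ receives $p_2$ or $a$. If she received $a$, then $u_2$ would receive $p_2$ by (F1), and both would gain by swapping. So $u_1$ receives $p_2$.
\item At $P^2$, agent $u_1$ again receives $p_2$. By (F1), $u_2$ receives $a$.
\item At $P^3$, agent $u_2$ again receives $a$. Only $u_1$ and $u_2$ find $y$ acceptable, so efficiency gives $u_1$ either $p_2$ or $y$.
\item At $P^4$, agent $u_1$ therefore receives $y$ or $p_2$. By (F2), she receives $y$.
\item At $P^5$, agent $u_1$ again receives $y$. By (F2) and (F1), $u_2$ receives $a$.
\item At $P^6$, agent $u_2$ again receives $a$.
\end{enumerate}
The profile $P^6$ is obtained from $P^0$ by changing only $u_1$'s report, to $(b_{23})$. Repeating the argument with the indices $2$ and $3$ interchanged thus leads to the same profile $P^6$, and shows that $u_3$ receives $a$ there. This is a contradiction.
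\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
By Theorem~\ref{thm:gsp}, we need only show that statement 3 fails when $\St$ is not orderly. In that case some outside group forms two pairs or is a triangle. The first case was excluded in the proof of Theorem~\ref{thm:gsp} using only strategy-proofness.

In the second case, $\St$ is dispersed by hypothesis. Let the triangle be $\{1,2,3\}$. Its objects $b_{12},b_{13},b_{23}$ are neither private nor public. So there are four agents $u_0,u_1,u_2,u_3$ who own none of them, and hence lie outside the triangle, and who have private objects $a,p_1,p_2,p_3$, respectively. Proposition~\ref{prop:proxy} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partition}]
The structure contains no triangle. An outside group forming two pairs exists exactly when there are three distinct owner sets of which two have at least two members. Apply Lemma~\ref{lem:hub} and Theorem~\ref{thm:sp}.
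\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Placing an entrant last extends any nesting order of $I$, so the nearly nested structures are closed under entry. They are orderly, so Theorem~\ref{thm:gsp} provides the selection.

Now let a domain closed under entry contain a structure that is not nearly nested. By Lemma~\ref{lem:hub}, the structure contains two pairs or a triangle. Perform four entries. The configuration persists, and it is now an outside group, since none of its members owns an entrant's private object. The resulting structure is thus not orderly. It is dispersed, because the entrants co-own only public objects. By Theorem~\ref{thm:sp}, no strategy-proof mechanism on it selects from an admissible solution.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:compare}}

\begin{proof}[Proof of Theorem \ref{thm:small}]
If $|I|\le4$, every outside group has at most three members, so the second assertion follows from the first.

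\medskip\noindent\textbf{The priorities.} Number the agents. Each $\rhd_o$ lists the owners of $o$ first, in numerical order. It then lists a hub of the set of unlisted agents for as long as one exists. If a nonempty set with no hub is reached, the hypothesis implies that it is a triangle, and its members are listed in numerical order. These priorities have the following property.
\begin{quote}
(P) Let $T$ be nonempty and disjoint from $C_o$. Either the $\rhd_o$-first member of $T$ is a hub of $T$, or $T$ is a triangle and occupies the last three places of $\rhd_o$ in numerical order.
\end{quote}
Indeed, if the first member is not a hub of $T$, she was not listed as a hub. So $T$ lies within the final triangle, and $|T|\ge3$.

\medskip\noindent\textbf{Critical states.} A \emph{state} $(T,X)$ of a run of TTC records the remaining agents and the remaining objects, with $o^*$ included in $X$. When $T$ is a triangle, we call its members $1,2,3$ in numerical order. A state is \emph{critical} for a profile if $T$ is a triangle and there are $a,y\in X\setminus\{o^*\}$, with $C_a\cap T=\emptyset$ and $C_y\cap T=\{2,3\}$, such that:
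\begin{enumerate}
\item[(E1)] agent $1$'s favorite in $X$ is $a$ or $y$;
\item[(E2)] agent $2$'s favorite in $X$ is $a$;
\item[(E3)] agent $3$'s favorite in $X\setminus\{a\}$ is $y$.
\end{enumerate}
Conditions (E2) and (E3) determine $a$ and $y$. At such a state, $a$ points to $1$ by (P), and $y$ points to $2$. By (E1) and (E2), there is therefore a cycle $K$, which is either $1\to a\to1$ or $1\to y\to2\to a\to1$.

We claim that if one run passes through a critical state $(T,X)$, then every run at that profile does. Recall that all runs remove the same cycles. In every run, then, the agents outside $T$ take exactly the objects of $O\setminus X$, and the members of $T$ leave in cycles of their own with elements of $X$. Consider any run just before it removes $K$. Since $a$ points to $1$, property (P) shows that all agents outside $T$ have left. Agent $2$ has not left, because her favorite in $X$ is still available. If agent $3$ had left, then $y$ was available to her and she did not take $a$, so by (E3) she took $y$. Her cycle would then contain the first member of $T$ in $\rhd_y$, namely agent $2$, who has not left. So the run is at $(T,X)$, as claimed.

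\medskip\noindent\textbf{The mechanism.} If no run passes through a critical state, the mechanism chooses the TTC outcome. Otherwise the critical state is unique, by the claim. The agents outside $T$ then receive their TTC assignments, agent $2$ receives $a$, agent $3$ receives $y$, and agent $1$ receives her favorite in $X\setminus\{a,y\}$.

\medskip\noindent\textbf{The outcome $\mu$ lies in the consistent exclusion core.} Fix a run. We apply Lemma~\ref{lem:test}. By (P) and Lemma~\ref{lem:cycle}, condition (ii) holds for every cycle removed while more than three agents remain.

If the run passes through a critical state, take the cycles removed before that state, followed by $\{2\},\{3\},\{1\}$. Condition (i) holds by construction. Condition (ii) holds for $\{2\}$ because $a$ has no owner in $T$, for $\{3\}$ because $3$ owns $y$, and trivially for the last part.

Otherwise $\mu$ is the TTC outcome, and we are done unless (ii) fails for some cycle. Let it fail for the cycle with agent set $B$, removed at the state $(T,X)$, and for the agent $i\in B$. By Lemma~\ref{lem:cycle}, some object $a$ in the cycle points neither to an owner nor to a hub. Thus $a$ has no owner in $T$, and by (P), $T$ is a triangle and $a$ points to $1$. The object $y=\mu(i)$ has an owner in $T\setminus B$. Hence $y\ne a$, $|B|=2$, and $y$ points to an owner $j$. The cycle is therefore $1\to y\to j\to a\to1$, and $i=1$. Since (ii) fails, agent $1$ does not own $y$. So $C_y\cap T=\{2,3\}$ and $j=2$.

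Now (E1) and (E2) hold and the state is not critical, so (E3) fails. Agent $3$'s favorite in $X\setminus\{a\}$ is then not $y$, and she receives it. Take the cycles removed before $(T,X)$, followed by $\{2\}$ and $\{1,3\}$. This partition satisfies (i). It satisfies (ii) because $a$ has no owner in $T$.

\medskip\noindent\textbf{Strategy-proofness.} Compare a true and a false report of an agent $i$, holding the other reports fixed. If she receives her TTC assignment at both profiles, she does not gain. Otherwise, at one of them, the runs pass through a critical state $(T,X)$ with $i\in T$. The cycles removed before this state do not involve $i$, so some run at the other profile also passes through $(T,X)$. By the claim, at either profile the mechanism departs from TTC only if this state is critical. In particular, $i$ receives an element of $X$ at both profiles.

We use the following observation: if at some state the pointers lead from every remaining agent to $i$, then TTC gives $i$ her favorite among what remains.

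\emph{Agent $1$.} Conditions (E2) and (E3) hold at both profiles, with the same $a$ and $y$. If her reported favorite in $X$ is $a$ or $y$, the state is critical. If it is not, then $2$ points to $a$ and $3$ points to $a$ or $y$, so all pointers lead to $1$. In either case she receives her reported favorite in $X\setminus\{a,y\}$, so she cannot gain.

\emph{Agent $2$.} We show that the true report gives her her favorite in $X$. This is clear if the state is critical for the true profile. Otherwise it is critical for the false one, with objects $a$ and $y$, and her true favorite in $X$ is not $a$. If agent $1$ points to $y$, all pointers lead to $2$. If agent $1$ points to $a$, remove her with $a$. Then $3$ points to $y$, and again all pointers lead to $2$.

\emph{Agent $3$.} Let $a$ be agent $2$'s favorite in $X$. Agent $3$ receives $a$ at neither profile: it goes to agent $2$ if the state is critical, and it leaves with the cycle $K$ otherwise. If the state is critical for the true profile, she receives her favorite in $X\setminus\{a\}$ and cannot gain. Otherwise it is critical for the false profile, which gives her the corresponding object $y$, and her true favorite in $X\setminus\{a\}$ is some $w\ne y$. Consider TTC at the true profile. If $K$ contains $y$, she remains alone after its removal and receives $w$. If $K$ is $1\to a\to1$, only agents $2$ and $3$ remain after its removal, so she receives one of her two best elements of $X\setminus\{a\}$. Since $y$ is not the best, her assignment is at least as good as $y$.
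\end{proof}

\begin{thebibliography}{99}

\bibitem[Balbuzanov and Kotowski(2019)]{BK}
Balbuzanov, I. and M.~H. Kotowski (2019). Endowments, exclusion, and exchange. \emph{Econometrica} 87, 1663--1692.

\bibitem[Ehlers and Westkamp(2018)]{EW}
Ehlers, L. and A. Westkamp (2018). Strategy-proof tie-breaking in matching with priorities. \emph{Theoretical Economics} 13, 1009--1041.

\bibitem[Ergin(2002)]{E}
Ergin, H. (2002). Efficient resource allocation on the basis of priorities. \emph{Econometrica} 70, 2489--2497.

\bibitem[Ishida and Park(2026)]{IP}
Ishida, W. and C. Park (2026). Group incentive-compatible allocation of discrete resources when ownership is partitioned. \emph{Games and Economic Behavior}.

\bibitem[Klaus et~al.(2026)]{KCT}
Klaus, B., Y. Chen, and A. Tri\^eu (2026). Serial top trading cycles and the exclusion core in mixed-ownership object allocation problems. arXiv:2610.04015.

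\bibitem[Niemeyer and Preusser(2022)]{NP}
Niemeyer, A. and J. Preusser (2022). Simple allocation with correlated types. Working paper.

\bibitem[P\'apai(2000)]{P}
P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \emph{Econometrica} 68, 1403--1433.

\bibitem[Pycia and \"Unver(2017)]{PU}
Pycia, M. and M.~U. \"Unver (2017). Incentive compatible allocation and exchange of discrete resources. \emph{Theoretical Economics} 12, 287--329.

\bibitem[Shapley and Scarf(1974)]{SS}
Shapley, L. and H. Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1, 23--37.

\bibitem[Zhang(2025)]{Z}
Zhang, J. (2025). Consistency and the exclusion core under co-ownership. arXiv preprint, first posted November 2025.

\end{thebibliography}
\end{document}
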